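# WEIGHTED APPROXIMATIONS OF DISTANCE RANK STATISTICS WITH APPLICATION TO THE NULL DISTRIBUTION OF THE HELLER–HELLER–GORFINE TEST

Claude

*Autonomous unpublished manuscript*

Consider $n$ i.i.d. pairs $(X_i,Y_i)$ with components in two separable metric spaces. The Heller–Heller–Gorfine statistic tests independence by averaging the Pearson statistics of $n(n-1)$ tables formed from ranks of distances. We determine its asymptotic null distribution, assuming only that the distances have no ties. The error of the approximation is at most $Cn^{-1/130}$ with an absolute constant $C$, so the spaces, their dimensions and the marginal distributions may depend on $n$ in any way. The approximating variable is a chi-square series plus an independent normal term, and each of the two can dominate. We obtain a necessary and sufficient condition for asymptotic normality and a uniformly consistent estimator of the null distribution. For vectors with many i.i.d. coordinates the limit turns out not to be normal.

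## 1. Introduction.

1.1. *The test.* Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, $n\ge4$, be i.i.d. copies of a pair $(X,Y)$ whose components take values in separable metric spaces. Both metrics are denoted by $d$. The null hypothesis $H_0$ states that $X$ and $Y$ are independent.

For $i\ne j$, classify the remaining $n-2$ observations in a $2\times2$ table according to the two events
$$d(X_i,X_k)\le d(X_i,X_j),\qquad d(Y_i,Y_k)\le d(Y_i,Y_j).$$
Let $S(i,j)$ be Pearson's chi-square statistic of this table, with $S(i,j)=0$ if a margin vanishes. Heller, Heller and Gorfine [9] reject $H_0$ for large values of
$$T_n=\frac1{n(n-1)}\sum_{i\ne j}S(i,j).$$
They designed the test for arbitrary dimensions, including dimensions far larger than $n$, and they calibrate it by permutations. Under $H_0$ they give only the approximate mean and an upper bound on the variance. Our aim is to find the null distribution in the generality in which the test is used.

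Throughout the paper we assume $H_0$ and
$$P\big(d(X_1,X_2)=d(X_1,X_3)\big)=P\big(d(Y_1,Y_2)=d(Y_1,Y_3)\big)=0.\tag{1.1}$$

1.2. *Earlier work.* For one center $i$, the average of $S(i,j)$ over $j$ is a bivariate rank statistic of Anderson–Darling type; see [1] and [4] for such statistics. The weighted ball covariances of Pan et al. [16] and the distance profile statistics of Chen and Dubey [3] are classes that contain versions of $T_n$. These papers obtain chi-square series as null limits for *fixed* marginal distributions, under conditions on the weight and, in [3], on bracketing numbers. The weight belonging to $T_n$ is unbounded and not even integrable.

For distance covariance, normal limits in growing dimension are known; see [17] and [7]. Approximations of high-dimensional $U$-statistics by Gaussian polynomials are given in [12] and [11], with errors that depend on moment ratios. They do not apply directly to $T_n$, which has random, singular denominators and a variance that can be as small as a multiple of $1/n$. We know of no earlier limit theorem for $T_n$ in which both the dimension and the sample size grow.

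1.3. *The method.* We approximate the statistic at each center by a weighted quadratic form. The error is of order $n^{-1/2}$, up to logarithms. In high dimension this can be as large as the standard deviation of $T_n$, so we have to show that the errors at different centers cancel. We prove that each error is essentially a function of coarsely discretized data. When the variance of $T_n$ is small, the discretized data seen from two centers have small maximal correlation, and the cancellation follows.

1.4. *Outline of the paper.* Section 2 states the expansion of $T_n$ and the limit theorems, and Section 3 proves them. In Section 4 we estimate the approximating distribution from the data. Section 5 works out two high-dimensional examples.

## 2. Main results.

For $s,u,u'\in(0,1)$ put
$$w_s=s(1-s),\qquad e_s(u)=\frac{1\{u\le s\}-s}{\sqrt{w_s}},$$
$$a(u,u')=\int_0^1e_s(u)e_s(u')\,ds=-1-\log(u\vee u')-\log(1-u\wedge u').$$
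This is the Anderson–Darling kernel. Its nonzero eigenvalues are $1/(r(r+1))$, $r\ge1$ [1], so that
$$\alpha:=\iint a^2=\frac{\pi^2}3-3.$$

Let $F_x$ be the distribution function of $d(x,X)$. Put $U_{ij}=F_{X_i}(d(X_i,X_j))$, and define $V_{ij}$ in the same way from the $Y$'s. By (1.1), given $Z_i$, the pairs $(U_{ij},V_{ij})$, $j\neq i$, are i.i.d. and uniform on the unit square. Almost surely they produce the same tables as the distances.

Define
$$K_X(x,x')=E\,a\big(F_X(d(X,x)),F_X(d(X,x'))\big),$$
and define $K_Y$ likewise. We can write $K_X(x,x')=\langle\phi_x,\phi_{x'}\rangle$, where $\phi_x(c,s)=e_s(F_c(d(c,x)))$ is viewed as an element of $L^2(P_X\otimes ds)$. Since $E\phi_X=0$ and $E\|\phi_X\|^2=1$, the kernel $K_X$ is degenerate and positive semidefinite, with trace 1.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K_X$ on $L^2(P_X)$, and let $\mu_1\ge\mu_2\ge\cdots$ be those of $K_Y$. Write
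$$A_X=\sum_r\lambda_r^2,\qquad A_Y=\sum_r\mu_r^2,\qquad\kappa=A_XA_Y,$$
$$m_n=\frac{(n-2)(n-3)}{(n-1)^2},\qquad\sigma_n^2=2\kappa+\frac{2\alpha^2}n.$$
The letter $C$ denotes absolute constants, which may change from line to line. The constants in $O(\cdot)$ are also absolute.

**THEOREM 2.1.** *We have $ET_n=m_n$. With*
$$M_n=\frac1{n^2}\sum_{i,k,l\ \mathrm{distinct}}a(U_{ik},U_{il})\,a(V_{ik},V_{il}),$$
*we have*
$$E(T_n-m_n-M_n)^2\le Cn^{-1/26}\sigma_n^2.$$

Let $\xi_0$ and $\xi_{rr'}$, $r,r'\ge1$, be independent standard normal variables, and set
$$G_n=\sum_{r,r'}\lambda_r\mu_{r'}(\xi_{rr'}^2-1)+\alpha\sqrt{2/n}\;\xi_0.$$
The variance of $G_n$ is $\sigma_n^2$.

**THEOREM 2.2.** *For all metric spaces and marginal distributions as above,*
$$\sup_x\big|P(T_n-m_n\le x)-P(G_n\le x)\big|\le Cn^{-1/130}.$$

**THEOREM 2.3.** (i) *For fixed marginal distributions, $T_n\xrightarrow{d}\sum_{r,r'}\lambda_r\mu_{r'}\xi_{rr'}^2$.*

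(ii) *Let the spaces and the marginal distributions depend on $n$ arbitrarily. Then $\operatorname{Var}(T_n)/\sigma_n^2\to1$, and*
$$\frac{T_n-m_n}{\sigma_n}\xrightarrow{d}N(0,1)\quad\text{if and only if}\quad\frac{\lambda_1\mu_1}{\sigma_n}\to0.$$

REMARK 2.1. The limit in Theorem 2.3(i) has the form one expects from [16] and [3]. It is not a uniform approximation. If $n\kappa\to0$, the series in $G_n$ is negligible and $\sqrt n(T_n-1)\xrightarrow{d}N(0,2\alpha^2)$. Section 5 shows that this case occurs.

REMARK 2.2. The proofs use only that $U_{ij}$ is a measurable function of $(X_i,X_j)$ that is uniform given $X_i$, and the same for $V_{ij}$. Hence (1.1) can be dropped if ties are broken by independent uniform marks attached to the $X_i$ and the $Y_i$. We do not treat unbroken ties.

REMARK 2.3. The point of Theorem 2.2 is its uniformity. We make no claim that the exponent $1/130$ is close to optimal.

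## 3. Proofs.

We begin with a lemma on the kernels and a proposition on a single center. Write $\ell=\log n$. We may assume that $n$ is large. We often use $\kappa\le\sigma_n^2\le C$ and $1/n\le C\sigma_n^2$.

Let $H_{12}$ be the conditional distribution function of $(U_{13},U_{23})$ given $X_1,X_2$. It is a copula. Put
$$\eta=\sup_{s,s'}|H_{12}(s,s')-ss'|.$$
Writing an index in place of the corresponding observation, define
$$h(i;k,l)=a(U_{ik},U_{il})a(V_{ik},V_{il}),\qquad K(k,l)=K_X(X_k,X_l)K_Y(Y_k,Y_l),$$
$$g(i;k,l)=h(i;k,l)-K(k,l),\qquad\beta(k)=E\big(K(k,l)^2\mid Z_k\big).$$
The kernels $K$ and $g$ have mean zero in each variable. Also $EK^2=\kappa$ and $Eg^2=\alpha^2-\kappa$. Since $a$ has only logarithmic singularities, each moment of $h$, $g$, $K(k,l)$ and $K(k,k)$ is bounded by an absolute constant.

A kernel $f$ of three variables defines three integral operators, each mapping functions of one variable to functions of the other two. Let $\|f\|_*$ be the largest of their $L^2$ operator norms.

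**LEMMA 3.1.**

(i) $A_X\le\alpha$ and $E\eta^4\le CA_X$.

(ii) $\|g\|_*\le\kappa^{1/4}$ and $|E\,g(1;2,3)g(2;1,3)|\le C\sqrt\kappa$.

(iii) $E\beta^2\le C\kappa^{4/3}$ and $EK^4\le C\kappa^{2/3}$.

*Parts* (ii) *and* (iii) *remain true if all $Y$-factors are deleted and $\kappa$ is replaced by $A_X$.*

PROOF. (i) Put $c(s,s')=(H_{12}(s,s')-ss')/\sqrt{w_sw_{s'}}$. Then
$$\Gamma_X:=E\big(a(U_{13},U_{14})a(U_{23},U_{24})\mid X_1,X_2\big)=\iint c^2.$$
Thus $0\le\Gamma_X\le\alpha$ and $E\Gamma_X=A_X$. The function $H_{12}(s,s')-ss'$ is 1-Lipschitz in each variable and vanishes on the boundary of the unit square. Its modulus is therefore at least $\eta/2$ on a square of side $\eta/2$. This gives $\eta^4\le C\Gamma_X$.

(ii) The kernel $g$ arises from $h$ by an orthogonal projection in the first variable, so $\|g\|_*\le\|h\|_*$. If $B$ is the operator of $h$ acting on functions of the center, then $B^*B$ has kernel $\Gamma_X\Gamma_Y$. This kernel lies in $[0,1]$ and has mean $\kappa$. Its Hilbert–Schmidt norm is at most $\sqrt\kappa$, and so $\|B\|\le\kappa^{1/4}$.

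For a fixed center $z$, the kernel $h(z;\cdot,\cdot)$ defines a positive operator $B_z$ of trace 1. Hence
$$E\|B_{Z_1}\psi\|^2\le E\langle\psi,B_{Z_1}\psi\rangle=\langle\psi,K\psi\rangle\le\sqrt\kappa\,\|\psi\|^2.$$
This bounds the other two operators.

By degeneracy, $E\,g(1;2,3)g(2;1,3)=E\,h(1;2,3)h(2;1,3)$. The latter is the product of an $X$-factor and a $Y$-factor. The $X$-factor equals
$$E\iint e_s(U_{12})e_{s'}(U_{21})c(s,s')\,ds\,ds'.$$
Its modulus is at most $E[a(U_{12},U_{12})a(U_{21},U_{21})\Gamma_X]^{1/2}\le C\sqrt{A_X}$. The $Y$-factor is bounded in the same way.

(iii) The spectral expansion of $K$ gives $\beta(k)\le\lambda_1\mu_1K(k,k)\le\sqrt\kappa\,K(k,k)$. Now apply Hölder's inequality in the forms $E\beta^2\le(E\beta)^{2/3}(E\beta^4)^{1/3}$ and $EK^4\le(EK^2)^{2/3}(EK^8)^{1/3}$. □

We turn to a single center. Let $m=n-1$ and $N=n-2$, and let $(U_j,V_j)$, $j\le m$, be i.i.d. and uniform on the unit square. Let $S_j$ be the Pearson statistic of the other $N$ points at the cut point $(U_j,V_j)$. Put
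$$\Psi=\frac1m\sum_jS_j,\qquad Q=\frac1n\sum_{k\ne l}a(U_k,U_l)a(V_k,V_l).$$
The numbers of points to the left of and below $(U_j,V_j)$ are independent and uniform on $\{0,\dots,N\}$. Given nonvanishing margins, the hypergeometric variance formula shows that $S_j$ has mean $N/(N-1)$. Hence
$$E\Psi=\frac N{N-1}\Big(\frac{N-1}{N+1}\Big)^2=m_n.\tag{3.1}$$

For an integer $L\ge1$, divide $[0,1]$ into $L$ cells of equal length. *Resampling at level $L$* means replacing a variable by a new one, drawn uniformly from the cell that contains it. We write $\mathbf U=(U_j)$ and $\mathbf V=(V_j)$.

**PROPOSITION 3.1.** *There is a symmetric function $\rho$ of the $m$ pairs such that $E(\rho\mid\mathbf U)=E(\rho\mid\mathbf V)=0$ and*
$$E(\Psi-m_n-Q-\rho)^2\le Cn^{-4/3}.\tag{3.2}$$
*For $1\le L\le n^{1/3}$, the change $\Delta\rho$ caused by resampling $U_1$, or $V_1$, at level $L$ satisfies*
$$E(\Delta\rho)^2\le\frac{C\ell^6}{n^2L}.\tag{3.3}$$

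PROOF. *Step 1: truncation.* Let $\varepsilon=n^{-2/3}$ and $\mathcal D=[\varepsilon,1-\varepsilon]$. Put $a^\varepsilon(u,u')=\int_{\mathcal D}e_s(u)e_s(u')\,ds$ and
$$\Psi^\varepsilon=\frac1m\sum_jS_j1\{(U_j,V_j)\in\mathcal D^2\},\qquad Q^\varepsilon=\frac{m-2}{Nm}\sum_{k\ne l}a^\varepsilon(U_k,U_l)a^\varepsilon(V_k,V_l).$$
Minkowski's inequality gives $\|a-a^\varepsilon\|_2\le2\varepsilon$. Terms belonging to different unordered pairs are orthogonal, so $E(Q-Q^\varepsilon)^2\le C\varepsilon^2$.

Condition on $(U_1,V_1)$ and on the margins of its table. Let $b_1,b_2\ge1$ be the smaller row sum and the smaller column sum. The corresponding cell count $J$ is hypergeometric with mean $b=b_1b_2/N$, and $S_1\le4(J-b)^2/b$. The expectation of a convex function of a hypergeometric count is at most that for the corresponding binomial count ([10], Theorem 4). So $E(J-b)^4\le3b^2+b$, and the conditional mean of $S_1^2$ is at most $C(1+n/(b_1b_2))$. Averaging over the margins gives
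$$E\,S_1^21_{\mathcal E}\le C\big(P(\mathcal E)+\ell^2/n\big)\tag{3.4}$$
for any event $\mathcal E$ determined by $(U_1,V_1)$ and independent auxiliary randomness.

The number of points outside $\mathcal D^2$ exceeds $8n\varepsilon$ with a probability smaller than any power of $n$. Here and below, such events are negligible, because $S_j\le N$ and $|e_s|\le Cn^{1/3}$ for $s\in\mathcal D$. By Cauchy–Schwarz and (3.4),
$$E(\Psi-\Psi^\varepsilon)^2\le C\varepsilon(\varepsilon+\ell^2/n)\le C\varepsilon^2.$$

Let $\rho$ be the image of $\Psi^\varepsilon-Q^\varepsilon$ under the orthogonal projection
$$F\mapsto F-E(F\mid\mathbf U)-E(F\mid\mathbf V)+EF.$$
The statistic $\Psi$ is independent of $\mathbf U$, and also of $\mathbf V$. Therefore this projection maps $\Psi-Q$ to $\Psi-m_n-Q$, which proves (3.2). The projection does not increase the mean square change under resampling. By symmetry, it remains to prove (3.3) for $\Psi^\varepsilon-Q^\varepsilon$ and $U_1$.

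*Step 2: one table.* Fix $(s,t)\in\mathcal D^2$ and take $N$ uniform points, one of which has label 1. Put $x_k=e_s(U_k)$ and $y_k=e_t(V_k)$, with sample means $\bar x,\bar y$. Let
$$W=N^{-1/2}\sum_kx_ky_k,\qquad W_-=N^{-1/2}\sum_{k\ne1}x_ky_k.$$
With $c_s=(1-2s)/\sqrt{w_s}$ we have $x_k^2=1+c_sx_k$. So the Pearson statistic at $(s,t)$ is
$$S=\frac{\tilde W^2}{vv'},\qquad\tilde W=W-\sqrt N\bar x\bar y,\quad v=1+c_s\bar x-\bar x^2,\quad v'=1+c_t\bar y-\bar y^2.\tag{3.5}$$
Let $\delta$ be the change in $S$ when $U_1$ moves from above $s$ to below $s$, and let $\delta^\circ=2y_1W_-/\sqrt{Nw_s}$. We claim that
$$E(S-W^2)^2\le C\ell^2n^{-1/3}\Big(1+\frac1{nw_sw_t}\Big),\qquad E(\delta-\delta^\circ)^2\le\frac{C\ell^4}{n^2w_s^2w_t}.\tag{3.6}$$

By Bernstein's inequality we may restrict to the event on which $|\sum_{k\ne1}x_k|$ and $|\sum_{k\ne1}y_k|$ are at most $\ell\sqrt N$. Its complement has probability at most $4e^{-\ell^2/3}$. In (3.5), let $x_1$ vary over the interval between its two possible values, which has length $w_s^{-1/2}$. Put $\nu_s=(nw_s)^{-1/2}\le Cn^{-1/6}$. Throughout this interval,
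$$|\bar x|+|\bar y|\le C\ell/\sqrt n,\qquad v=1+O(\ell\nu_s),\qquad v'=1+O(\ell\nu_t).$$
It follows that $|S-W^2|\le C\ell n^{-1/6}(1+W^2)$. Since $EW^4\le3+1/(Nw_sw_t)$, we obtain the first bound in (3.6).

For the second bound, put $\Omega=1+|W_-|$ and $\Lambda=1+|y_1|$. Then $|\tilde W-W_-|\le C\ell^2\nu_s\Lambda$. Moreover,
$$\frac{\partial S}{\partial x_1}=\frac{2\tilde W(y_1-\bar y)}{\sqrt N\,vv'}-\frac{\tilde W^2(c_s-2\bar x)}{Nv^2v'}.$$
The mean value theorem now gives
$$|\delta-\delta^\circ|\le C\ell^2\big[\nu_s^2(\Omega^2+\Lambda^2)+\nu_s\nu_t\Omega\Lambda\big].$$
The variables $\Omega$ and $\Lambda$ are independent and have bounded second moments. Their fourth moments are at most $C/w_t$, since $nw_s\ge1$. This proves (3.6).

*Step 3: the tables with $j\ge2$.* Let $U_1'$ be the resampled value, and let $I$ be the interval between $U_1$ and $U_1'$. Then
$$P(s\in I)\le\min(4w_s,1/L).\tag{3.7}$$
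The sign of $\Delta$ is irrelevant, so let $\Delta$ denote the change when the first point moves from the right end of $I$ to the left end. Put $\chi_j=1\{U_j\in I\cap\mathcal D,\ V_j\in\mathcal D\}$. Let $\delta_j,\delta_j^\circ$ be the quantities of Step 2 at the cut point $(U_j,V_j)$, computed from the points other than $j$. They do not involve $U_1$ or $U_1'$. We have
$$m\Delta\Psi^\varepsilon=\Delta\big(S_11\{(U_1,V_1)\in\mathcal D^2\}\big)+\sum_{j\ge2}\chi_j\delta_j.\tag{3.8}$$
Outside a negligible event, $\sum_j\chi_j\le2m/L$. By Cauchy–Schwarz, (3.6) and (3.7),
$$E\Big(\sum_j\chi_j(\delta_j-\delta_j^\circ)\Big)^2\le\frac{Cm^2}L\iint_{\mathcal D^2}w_s\frac{\ell^4}{n^2w_s^2w_t}\,ds\,dt\le\frac{C\ell^6}L.$$

Next, $\sum_j\chi_j\delta_j^\circ=(2/N)\sum_{j\ne k}q(j,k)$, where $j,k\ge2$ and
$$q(j,k)=\chi_jw_{U_j}^{-1/2}e_{V_j}(V_1)e_{U_j}(U_k)e_{V_j}(V_k).$$
Condition on $I$ and $V_1$. The mean of $q(j,k)$ over point $k$ is zero. Its mean over point $j$ is
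$$\bar q(k)=\Delta a^\varepsilon(U_1,U_k)\cdot a^\varepsilon(V_1,V_k).$$
Replacing $q$ by $\bar q$ in the double sum yields exactly $m\Delta Q^\varepsilon$. The kernel $q-\bar q$ is degenerate in both variables, so
$$E\Big(\sum_j\chi_j\delta_j^\circ-m\Delta Q^\varepsilon\Big)^2\le C\,Eq^2\le C\int_{\mathcal D}\frac{P(s\in I)}{w_s}\,ds\le\frac{C\ell}L.$$

*Step 4: the table with $j=1$.* Consider the mean square of the first term on the right of (3.8). By (3.4), the event that one of $U_1,U_1'$ lies outside $\mathcal D$ contributes at most $C\varepsilon$. On the complement, (3.6) allows us to replace $S$ by $W^2$ at a cost of $C\ell^2n^{-1/3}$.

Let $s<s'$ be points of $\mathcal D$ in the same cell, and let $t\in\mathcal D$. Use primes for quantities at $(s',t)$. Expanding $(W-W')^2(W+W')^2$ gives
$$E(W^2-W'^2)^2\le12E(x_1-x_1')^2+\frac{C}{n\varepsilon w_t}.$$
Here
$$E(x_1-x_1')^2=2-2\sqrt{\frac{s(1-s')}{s'(1-s)}}\le\frac{2(s'-s)}{s'(1-s)}\le\frac2{Lw_s}.$$
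The density of $U_1\wedge U_1'$ is at most 2. Integrating and collecting terms, we bound the mean square of the first term of (3.8) by $C(\ell/L+\ell^2n^{-1/3})$. Together with Step 3, this proves (3.3). □

PROOF OF THEOREM 2.1. The formula for the mean is (3.1). Let $\rho_i$ be $\rho$ evaluated at $(U_{ij},V_{ij})_{j\ne i}$. By (3.2), it suffices to show that
$$E\Big(\frac1n\sum_i\rho_i\Big)^2\le C\ell^6n^{-1/25}\sigma_n^2.\tag{3.9}$$

The Efron–Stein inequality [5] bounds the variance of a function of independent variables by half the sum of its mean square changes when they are resampled one at a time. Let $\rho^L$ be the conditional expectation of $\rho$ given $\mathbf V$ and the cells of the $U_j$. Applying the inequality conditionally, we get from (3.3)
$$E(\rho-\rho^L)^2\le\frac{C\ell^6}{nL}.\tag{3.10}$$
Since $\rho^1=0$, this includes $E\rho^2\le C\ell^6/n$. So (3.9) holds if $\kappa\ge n^{-24/25}$.

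Otherwise we may assume, by symmetry, that $A_X\le n^{-12/25}$. Take $L=\lfloor n^{1/25}\rfloor$. Let $\rho^*$ be obtained from $\rho^L$ by integrating out one pair. This operation commutes with the conditional expectation defining $\rho^L$. Hence (3.3) at level 1, for both coordinates, gives
$$E(\rho^L-\rho^*)^2\le C\ell^6/n^2.\tag{3.11}$$
Form $\rho_1^*$ by integrating out $(U_{12},V_{12})$, and $\rho_2^*$ by integrating out $(U_{21},V_{21})$.

Condition on $X_1,X_2$ and on all the $Y$'s. Then $\rho_1^*$ is a centered function of the cells of $(U_{1k})_{k\ge3}$, and $\rho_2^*$ is a centered function of the cells of $(U_{2k})_{k\ge3}$. The pairs $(U_{1k},U_{2k})$ are i.i.d. with distribution function $H_{12}$.

By Witsenhausen's theorem [18], the maximal correlation between the two coordinate sequences of an i.i.d. sequence of pairs equals the maximal correlation $\theta$ within one pair. Here $\theta$ is the operator norm of the $L\times L$ matrix with entries $L(p_{uv}-L^{-2})$, where the $p_{uv}$ are the cell probabilities of $H_{12}$. Thus $\theta\le4L^2\eta$.

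The variable $\theta$ depends only on $X_1,X_2$. The conditional second moments of $\rho_1^*$ and $\rho_2^*$ depend only on the $Y$'s. By independence and Lemma 3.1(i),
$$|E\rho_1^*\rho_2^*|\le E\theta\cdot E\rho^2\le CL^2A_X^{1/4}\frac{\ell^6}n\le C\ell^6n^{-1-1/25}.$$
With (3.11) and exchangeability, this gives
$$E\Big(\frac1n\sum_i\rho_i^L\Big)^2\le C\ell^6\big(n^{-2}+n^{-3/2}+n^{-1-1/25}\big).$$
Combining this with (3.10) proves (3.9). □

PROOF OF THEOREM 2.2. We use Lindeberg replacement for multilinear polynomials, as in [13]. We then separate two Gaussian chaoses by bounding their contractions, as in [15].

Write $\sigma=\sigma_n$, and let $f$ be the symmetrization of $g$. Up to an error of mean square $O(\kappa/n^2)$, $M_n$ equals
$$\frac1n\sum_{k\ne l}K(k,l)+\frac1{n^2}\sum_{i,k,l\ \mathrm{distinct}}f(i,k,l).\tag{3.12}$$
The two sums are orthogonal. We have $3Ef^2=Eg^2+2E\,g(1;2,3)g(2;1,3)$. By Lemma 3.1(ii), the variance $v$ of the second term therefore satisfies
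$$|v-v_0|\le C(\sqrt\kappa/n+n^{-2})\le Cn^{-1/2}\sigma^2,\qquad v_0:=2\alpha^2/n.\tag{3.13}$$
Let $0<\gamma<1$. Let $\psi$ be a bounded smooth function with $|\psi^{(j)}|\le C(\gamma\sigma)^{-j}$ for $j=1,2,3$.

*Replacement by Gaussian variables.* Expand (3.12) in an orthonormal basis $(\varphi_r)$ of the centered functions in $L^2(P_X\otimes P_Y)$. For $k=1,\dots,n$ in turn, replace the sequence $(\varphi_r(Z_k))_r$ by independent standard normal variables. All the resulting series converge in $L^2$.

Let $B_k$ and $B_k'$ be the parts involving index $k$ just before and just after its replacement. Given the other sequences, they are centered and have the same variance, and $B_k'$ is Gaussian. Thus $E|B_k'|^3\le2E|B_k|^3$. By Taylor's formula, the total change in the expectation of $\psi$ is at most
$$C(\gamma\sigma)^{-3}\sum_kE|B_k|^3.$$

Split $B_k=B_{k2}+B_{k3}$ according to the two sums in (3.12). Given $Z_k$, the variable $B_{k2}$ is a sum of independent centered terms. By Lemma 3.1(iii),
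$$EB_{k2}^2\le\frac{4\kappa}n,\qquad EB_{k2}^4\le C\Big(\frac{E\beta^2}{n^2}+\frac{EK^4}{n^3}\Big)\le\frac{C\sigma^{8/3}}{n^2}.$$
Cauchy–Schwarz gives $nE|B_{k2}|^3\le Cn^{-1/2}\sigma^{7/3}\le Cn^{-1/6}\sigma^3$.

Each replacement multiplies the fourth moment of a term $f(i,k,l)$ by at most 3. For martingale differences $d_j$, Burkholder's inequality gives $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$. Applying it twice yields $\|B_{k3}\|_4\le C/n$, so that $nE|B_{k3}|^3\le Cn^{-1/2}\sigma^3$. The total replacement error is thus at most $C\gamma^{-3}n^{-1/6}$.

*Separation of the two terms.* After the replacement, (3.12) is a sum $I_2+I_3$ of multiple Wiener–Itô integrals. Their kernels are
$$F_2=n^{-1}(1\{k\ne l\})\otimes K,\qquad F_3=n^{-2}(1\{i,k,l\text{ distinct}\})\otimes f.$$
Replace the matrix $(1\{k\ne l\})$ by the matrix of ones. This changes $I_2$ by a variable of mean square $2\kappa/n$. Afterwards $I_2$ has exactly the distribution of the series in $G_n$. We also have
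$$\|F_2\|+\|F_3\|\le C\sigma,\qquad\|F_3\|_*\le n^{-1/2}\kappa^{1/4}\le Cn^{-1/4}\sigma.$$

Contracting $F_2$ or $F_3$ with $F_3$ over one or two variables amounts to applying an operator of norm at most $\|F_3\|_*$. All these contractions therefore have norm at most $Cn^{-1/4}\sigma^2$.

Let $D$ be the Malliavin derivative. By the product formula ([14], Chapter 2), $\langle DI_2,DI_3\rangle$ and $\|DI_3\|^2/3-v$ are fixed linear combinations of the multiple integrals of these contractions. Hence both have $L^2$ norm at most $Cn^{-1/4}\sigma^2$.

For $0<u<1$, put $G(u)=I_2+\sqrt uI_3+\sqrt{(1-u)v_0}\,\xi_0$, with $\xi_0$ independent of $(I_2,I_3)$. The integration by parts formula $E(I_3F)=E\langle DF,DI_3\rangle/3$ gives
$$\frac d{du}E\psi(G(u))=E\Big[\psi''(G(u))\Big(\frac{\langle DI_2,DI_3\rangle}{6\sqrt u}+\frac{\|DI_3\|^2/3-v_0}2\Big)\Big].$$
Integrating over $u$, using (3.13) and adding the earlier errors, we obtain
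$$|E\psi(M_n)-E\psi(G_n)|\le C\gamma^{-3}n^{-1/6}.\tag{3.14}$$

*Conclusion.* By the Carbery–Wright inequality [2], a nonconstant polynomial $G$ of degree at most 2 in Gaussian variables satisfies
$$\sup_xP\big(|G-x|\le\gamma\sqrt{\operatorname{Var}G}\big)\le C\sqrt\gamma.\tag{3.15}$$
This extends to $L^2$ limits, and so to $G_n$. Apply (3.14) to smooth upper and lower approximations of the indicator of a half-line. Theorem 2.1 and Chebyshev's inequality then bound the distance in Theorem 2.2 by
$$C\big(\sqrt\gamma+\gamma^{-2}n^{-1/26}+\gamma^{-3}n^{-1/6}\big).$$
Take $\gamma=n^{-1/65}$. □

PROOF OF THEOREM 2.3. Part (i) follows from Theorem 2.2, since $m_n\to1=\sum\lambda_r\mu_{r'}$. The statement on the variance follows from Theorem 2.1, (3.12) and (3.13).

The variable $G_n/\sigma_n$ has mean 0 and variance 1. Its cumulant of order $j\ge3$ is
$$2^{j-1}(j-1)!\,\sigma_n^{-j}\sum_r\lambda_r^j\sum_{r'}\mu_{r'}^j.\tag{3.16}$$
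In particular, these variables have a uniformly bounded exponential moment. They therefore converge to $N(0,1)$ exactly when all the cumulants (3.16) tend to zero. Since $\sum\lambda_r^2\mu_{r'}^2\le\sigma_n^2$, this happens exactly when $\lambda_1\mu_1/\sigma_n\to0$. □

## 4. Approximating the limit.

The distribution of $G_n$ involves unknown eigenvalues. We replace them by estimates. Calibration by a limit variable with estimated functional parameters was used for a rank statistic of Anderson–Darling type in [6], and estimated eigenvalues were used for kernel tests in [8]. Here the estimation noise can be as large as $\sigma_n$, and we correct for it in the normal term.

Let $R_{ik}\in\{1,\dots,n-1\}$ be the rank of $d(X_i,X_k)$ among $d(X_i,X_j)$, $j\ne i$. Let $\hat{\mathbf K}$ be the symmetric matrix with zero diagonal and entries
$$\hat{\mathbf K}_{kl}=\frac1{n(n-2)}\sum_{i\ne k,l}a(R_{ik}/n,R_{il}/n),\qquad k\ne l.$$
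Denote its eigenvalues, which may be negative, by $\hat\lambda_r$, and put $\hat A_X=\sum\hat\lambda_r^2$. Define $\hat\mu_r$ and $\hat A_Y$ likewise. With the $\xi$'s independent of the data, set
$$\hat G_n=\sum_{r,r'\le n}\hat\lambda_r\hat\mu_{r'}(\xi_{rr'}^2-1)+\hat\tau\xi_0,\qquad\hat\tau^2=\frac{2\alpha}n(\alpha-\hat A_X-\hat A_Y)^+.$$
In this section the spaces and the marginal distributions may depend on $n$ arbitrarily. All limits are therefore uniform over them.

**PROPOSITION 4.1.** *Let $\omega^2=A_X+\alpha/n$. Then*
$$\hat A_X=\omega^2(1+o_P(1)),\qquad\sum_r\hat\lambda_r^j=\sum_r\lambda_r^j+o_P(\omega^j),\quad j\ge3.$$

This leads to the following calibration of the test.

**COROLLARY 4.1.** *Let $\hat F_n$ be the conditional distribution function of $\hat G_n$ given the data. Then*
$$\sup_x|\hat F_n(x)-P(T_n-m_n\le x)|\xrightarrow{P}0.$$
*The $p$-value $1-\hat F_n(T_n-m_n)$ converges in distribution to the uniform law on $(0,1)$.*

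PROOF OF PROPOSITION 4.1. In this proof $A=A_X$, and $K$ and $g$ denote the kernels without their $Y$-factors. We write $\|\cdot\|_{S_j}$ for the Schatten $j$-norm. Note that $A\le\omega^2$ and $1/n\le C\omega^2$.

Decompose $\hat{\mathbf K}=\mathbf K+\mathbf E+\mathbf R$ into matrices with zero diagonal, where
$$\mathbf K_{kl}=\frac{K(k,l)}n,\qquad\mathbf E_{kl}=\frac1{n(n-2)}\sum_{i\ne k,l}g(i;k,l).$$
Thus $\mathbf R$ is the error caused by using ranks.

*The matrix $\mathbf R$.* Fix $k,l$, and put $\zeta_i=U_{ik}\vee U_{il}$ and $y_i=(R_{ik}\vee R_{il})/(n\zeta_i)$. The difference $a(R_{ik}/n,R_{il}/n)-a(U_{ik},U_{il})$ is the sum of $-\log y_i$ and the corresponding term with $U$ replaced by $1-U$. It suffices to treat the first term.

The variable $\zeta_i$ has density $2u$, also conditionally on $X_i$. Given $\zeta_i$, the variable $n\zeta_iy_i-2$ is binomial with parameters $n-3$ and $\zeta_i$. Put
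$$b(i,j)=\frac{1\{U_{ij}\le\zeta_i\}-\zeta_i}{\zeta_i},\qquad j\ne i,k,l.$$
Consider the conditional mean square of $\log y_i-n^{-1}\sum_jb(i,j)$ given $\zeta_i$.

- If $n\zeta_i\ge1$, it is at most $C/(n\zeta_i)^2$. This follows from $|\log y-(y-1)|\le(y-1)^2/y$ and the conditional binomial bounds $E(y_i-1)^8\le C(n\zeta_i)^{-4}$ and $Ey_i^{-4}\le C$.
- If $n\zeta_i<1$, it is at most $C/(n\zeta_i)$, as one sees by bounding the two terms separately.

So the unconditional mean square is at most $C\ell/n^2$.

The kernel $b(i,j)$ is centered in $X_j$, and $Eb^2\le2$. Therefore
$$E\Big(\frac1{n(n-2)}\sum_{i\ne j}b(i,j)\Big)^2\le\frac Cn\,|E\,b(1,3)b(2,3)|+\frac C{n^2},$$
where we have taken $k,l>3$. Since $|H_{12}(s,s')-ss'|\le\min(\eta,\sqrt{ss'})$,
$$|E\,b(1,3)b(2,3)|=\Big|E\frac{H_{12}(\zeta_1,\zeta_2)-\zeta_1\zeta_2}{\zeta_1\zeta_2}\Big|\le E\big[\eta^{1/2}(\zeta_1\zeta_2)^{-3/4}\big]\le4E\eta^{1/2}.$$
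The last step is Cauchy–Schwarz given $X_1,X_2$. By Lemma 3.1(i),
$$E\|\mathbf R\|_{S_2}^2\le C(A^{1/8}/n+\ell/n^2)=o(\omega^2).\tag{4.1}$$

*The matrix $\mathbf E$.* Since $Eg^2=\alpha-A$, we have $E\|\mathbf E\|_{S_2}^2=\alpha/n+o(\omega^2)$. We claim that
$$\operatorname{Var}\|\mathbf E\|_{S_2}^2+E\operatorname{tr}\mathbf E^4\le C(A^{1/4}n^{-2}+n^{-3})=o(\omega^4).\tag{4.2}$$
Expand both quantities into products of four factors $g$, with a coefficient $O(n^{-8})$. A product has mean zero unless each index occurs in at least two factors. Terms with at most five distinct indices contribute $O(n^{-3})$. In the remaining terms there are six indices, each in exactly two factors.

Suppose two factors share exactly one or two indices. Integrating over the shared indices gives a kernel of $L^2$ norm at most $\|g\|_*\|g\|_2$. By Cauchy–Schwarz and Lemma 3.1(ii), the term is then $O(A^{1/4})$.

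Otherwise the factors form two pairs with disjoint index sets. This cannot happen in $\operatorname{tr}\mathbf E^4$, where consecutive factors share an index. In the variance, such terms cancel against the squared mean. This proves (4.2).

*The second moment.* By the variance formula for $U$-statistics and Lemma 3.1(iii), $\|\mathbf K\|_{S_2}^2$ has mean $A(1-1/n)$ and variance at most $C(A^{4/3}/n+A^{2/3}/n^2)=o(\omega^4)$.

Next, $\operatorname{tr}(\mathbf{KE})$ is $O(n^{-3})$ times the sum of the terms $K(k,l)g(i;k,l)$, which are centered in $X_i$. In its second moment, terms with six indices vanish. Terms with five indices vanish unless the two centers coincide, and are then at most $A\|g\|_*^2\le A^{3/2}$. All other terms are at most $E(K^2g^2)\le C\sqrt A$. Hence
$$E(\operatorname{tr}\mathbf{KE})^2\le C(A^{3/2}/n+\sqrt A/n^2)=o(\omega^4).$$
With (4.1) and (4.2), this proves $\hat A_X=\omega^2(1+o_P(1))$.

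*Higher moments.* Let $\mathbf D$ be the diagonal matrix with entries $K(k,k)/n$. Then $\|\mathbf D\|_{S_2}=O_P(\omega)$ and $\|\mathbf D\|_{S_4}=O_P(n^{-3/4})=o_P(\omega)$.

The matrix $\mathbf K+\mathbf D$ has the same nonzero eigenvalues as $\hat\Sigma=n^{-1}\sum_k\phi_{X_k}\otimes\phi_{X_k}$. The nonzero eigenvalues of $\Sigma=E\hat\Sigma$ are the nonzero $\lambda_r$. With $\Xi=\phi_X\otimes\phi_X-\Sigma$, expanding the fourth power gives
$$E\operatorname{tr}(\hat\Sigma-\Sigma)^4\le3n^{-2}\operatorname{tr}\big[(E\Xi^2)^2\big]+Cn^{-3}.$$
Here $\operatorname{tr}[(E\Xi^2)^2]\le E\,K(1,1)K(2,2)K(1,2)^2\le C\sqrt A$. Thus $\|\hat\Sigma-\Sigma\|_{S_4}=o_P(\omega)$.

For symmetric Hilbert–Schmidt operators $B,B'$ and $j\ge3$, telescoping gives
$$|\operatorname{tr}B^j-\operatorname{tr}B'^j|\le j\,\|B-B'\|_{\mathrm{op}}\big(\|B\|_{S_2}\vee\|B'\|_{S_2}\big)^{j-1}.$$
Apply this to the pair $(\hat{\mathbf K},\mathbf K+\mathbf D)$ and to the pair $(\hat\Sigma,\Sigma)$. In both cases the operator norm of the difference is $o_P(\omega)$, and the Hilbert–Schmidt norms are $O_P(\omega)$. □

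PROOF OF COROLLARY 4.1. Note that $(A_X+\alpha/n)(A_Y+\alpha/n)\le C\sigma_n^2$. By Proposition 4.1 and (3.16), each conditional cumulant of $\hat G_n/\sigma_n$ of order $j\ge3$ differs from that of $G_n/\sigma_n$ by $o_P(1)$. The conditional variance of $\hat G_n$ is
$$2\hat A_X\hat A_Y+\hat\tau^2=2\kappa+\frac{2\alpha}n\max(\alpha,A_X+A_Y)+o_P(\sigma_n^2).$$
Since $A_X,A_Y\le\alpha$, the maximum exceeds $\alpha$ by at most $A_X\wedge A_Y\le\sqrt\kappa$. The conditional variance is therefore $\sigma_n^2(1+o_P(1))$.

Every subsequence has a further subsequence along which $G_n/\sigma_n$ converges in distribution and in all moments. The limit has an exponential moment, so it is determined by its moments. It is continuous by (3.15). By the method of moments, the conditional law of $\hat G_n/\sigma_n$ converges weakly in probability to the same limit. Pólya's theorem makes the convergence of the distribution functions uniform. Both assertions now follow from Theorem 2.2. □

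## 5. Two high-dimensional examples.

Let $X\in\mathbb R^p$ and $Y\in\mathbb R^q$, with Euclidean distances. We let $n,p,q\to\infty$ with no restriction on their relative growth. Write $\Phi$ for the standard normal distribution function.

*Independent coordinates.* Suppose the coordinates of $X$ are i.i.d. from a fixed continuous law with finite fourth moment. Ranks of distances are invariant under translation and scaling, so we may assume mean 0 and variance 1. Let $m_4>1$ be the fourth moment, and put $\theta^2=(m_4-1)/(m_4+3)$. For independent standard normal $\xi,\xi'$, define
$$K_\theta(z,z')=E\,a\Big(\Phi\big(\theta z+\sqrt{1-\theta^2}\,\xi\big),\Phi\big(\theta z'+\sqrt{1-\theta^2}\,\xi'\big)\Big).$$
Let $\lambda_r^*$ be the eigenvalues of $K_\theta$ on $L^2(d\Phi)$. Make the same assumptions on $Y$, and define $\mu_r^*$ accordingly. Then
$$T_n-1\xrightarrow{d}\sum_{r,r'}\lambda_r^*\mu_{r'}^*(\xi_{rr'}^2-1),\tag{5.1}$$
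and this limit is not normal.

To prove (5.1), note that the distances from $X_i$ are ordered like the variables
$$D_{ik}=\frac{|X_k|^2-p-2\langle X_i,X_k\rangle}{\sqrt{p(m_4+3)}}.$$
By the central limit theorem, any finite collection of these converges jointly to $\theta N_k+\sqrt{1-\theta^2}N_{\{i,k\}}$, where the $N$'s are independent and standard normal. In particular, $D_{12}$ and $D_{13}$ are asymptotically independent. So the conditional distribution function of $D_{12}$ given $X_1$ converges to $\Phi$ in $L^2$ at each point, and hence uniformly in probability. It follows that $U_{ik}-\Phi(D_{ik})\to0$ in probability.

For $j\ge2$, the trace $\sum_r\lambda_r^j$ is the expectation of a cyclic product of $j$ factors $a(U_{ik},U_{il})$ involving $2j$ distinct observations. These products are uniformly integrable. Hence $\sum_r\lambda_r^j\to\sum_r(\lambda_r^*)^j$, and likewise for $Y$. Convergence of cumulants and Theorem 2.2 give (5.1).

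Since $\theta>0$, the function $z\mapsto E\,e_s(\Phi(\theta z+\sqrt{1-\theta^2}\,\xi))$ is not constant. Thus $K_\theta\ne0$, and the limit in (5.1) has a positive third cumulant. For Gaussian data, $\theta^2=1/3$.

*Uniform distributions on spheres.* Now let $X$ and $Y$ be uniform on the unit spheres of $\mathbb R^p$ and $\mathbb R^q$. The kernel $K_X$ is rotation invariant, so it acts as a scalar on the spherical harmonics of each degree. The scalar is zero in degree 0.

In degrees 2 and higher, the multiplicities are at least $(p+2)(p-1)/2$. Since the trace is 1, these eigenvalues are $O(p^{-2})$, and they contribute $O(p^{-2})$ to $A_X$.

The eigenvalue $\lambda$ of degree 1 has multiplicity $p$. If $Q_p$ is the quantile function of a coordinate of $\sqrt pX$, then
$$p\lambda=\int_0^1\Big(\int_0^1e_s(u)Q_p(u)\,du\Big)^2ds\ \longrightarrow\ b:=\int_0^1\frac{\Phi'(\Phi^{-1}(s))^2}{s(1-s)}\,ds,$$
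because $Q_p\to\Phi^{-1}$ in $L^2(0,1)$. Therefore $\kappa\sim b^4/(pq)$ and $\lambda_1\mu_1=O(1/(pq))$. Theorem 2.3(ii) gives
$$\frac{T_n-m_n}{\sqrt{2b^4/(pq)+2\alpha^2/n}}\xrightarrow{d}N(0,1).$$
The series in $G_n$ dominates when $pq/n\to0$, and the normal term dominates when $pq/n\to\infty$. So neither can be omitted from Theorem 2.2.
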